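# Exact Conditional Averages and the Common Crossing Point in the Passive Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(\theta)$ be the pdf of the normalized increment of a passive scalar, and let $h(\theta)$ and $g(\theta)$ be the conditional diffusion and dissipation. Takahashi et al. observed that the curves $gP$ for different separations meet near $(1.5,\,0.13)$, and fitted $h/g$ by a hyperbolic tangent. We derive these functions from the advection–diffusion equation in the Batchelor regime, with no closure.

1. For a wide class of random strains the curves $gP$ have an asymptotically exact common point, with $1<\theta_c<1.94$. For white strain it is $\theta_c=(1+\sqrt2)^{1/2}=1.554$, $gP=0.119$, in every dimension.
2. The functions $h$ and $g$ are determined for white and for renewing strain. For white strain the tanh fit is replaced by $h/g\simeq\theta(1+\theta^2/b^2)^{-1/2}$, with $b(r)$ explicit.

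We also show that for a decaying Gaussian initial field $h/g$ cannot saturate, whatever the flow.

KEYWORDS: conditional averages, pdf, passive scalar field, Batchelor regime

## §1. Introduction

Conditional averages became central to the theory of scalar intermittency with Kraichnan's closure [1]. Let $\Delta=T(\mathbf x)-T(\mathbf x+\mathbf r)$, $S_2=\langle\Delta^2\rangle$ and $\theta=\Delta/\sqrt{S_2}$. The two averages in question are

$$
h(\theta)=-\sqrt{S_2}\,\frac{\langle\nabla_{\mathbf x}^2\Delta\mid\theta\rangle}{\langle|\nabla_{\mathbf x}\Delta|^2\rangle},\qquad
g(\theta)=\frac{\langle|\nabla_{\mathbf x}\Delta|^2\mid\theta\rangle}{\langle|\nabla_{\mathbf x}\Delta|^2\rangle}. \tag{1.1}
$$

The closure is the linear ansatz $h=\theta$, which conflicts with the perturbative scaling exponents [2]. What homogeneity does imply is the relation of Ching and Kraichnan [3],

$$
q\equiv h/g=-W'/W,\qquad W\equiv gP. \tag{1.2}
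$$

Takahashi, Kambe, Nakano, Gotoh and Yamamoto [4] confirmed (1.2) in a simulation and found two further regularities. The curves $W_r(\theta)$ for different $r$ nearly meet in one point, rising with $r$ below it and falling above it. Also, $q$ is well fitted by $(A/\beta)\tanh\beta\theta$, with two parameters for each $r$. We know of no derivation of either. Our first aim is to derive the common point, and our second is to calculate $q$, $g$ and $h$.

We work in the Batchelor regime [5], where the velocity is linear in space. There the pdf's of the scalar and its increments, with their exponential tails, have been calculated [6–8]. So has the pdf of the dissipation [9]. The averages (1.1) require the *joint* law of increment and dissipation, and the common point depends on a subleading term of that law.

Three ideas are borrowed. The scalar is Gaussian when the flow is given [6, 8]. The recent and remote histories of the strain decouple at large Péclet number, as Chertkov, Falkovich and Kolokolov found [9]. A sharp crossing can arise from a zero of the first correction in a small parameter [10].

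The model is specified in §2 and reduced to one dimension in §3. Section 4 treats the common point, and §5 the conditional averages. Section 6 concerns a decaying scalar in an arbitrary flow, and §7 compares the results with [4].

## §2. Model

In dimension $d\ge2$ we consider the stationary solution of

$$
\partial_tT+(\sigma(t)\mathbf x)\cdot\nabla T=\kappa\nabla^2T+f. \tag{2.1}
$$

The source $f$ is centered, Gaussian and independent of $\sigma$, with covariance $\frac12\chi(|\mathbf x-\mathbf x'|/L)\,\delta(t-t')$. Here $\chi$ is the Fourier transform of an isotropic Schwartz probability density $\mu(\mathbf k)$.

Let $M_t$ carry the position of a fluid particle at time $0$ to its position at time $-t$. Put $\mathbf e=\mathbf r/r$ and $R(t)=\ln|M_t\mathbf e|$. We impose three conditions on the flow.

**(A)** The strain is stationary, ergodic, isotropic and traceless, and is either integrable or Gaussian and white. The largest Lyapunov exponent of $M_t$ is simple.

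This exponent is positive, and we take it as the unit of rate. The Batchelor length is then $\eta=\sqrt\kappa$, and we write $\ell=\ln(r/\eta)$. Oseledets' theorem [11] gives a unit vector $\mathbf n$ such that $M_t$ grows on $\mathbf n^\perp$ at a rate less than 1, and

$$
\rho(t)\equiv-\ln|M_t^{-T}\mathbf n|=t+o(t),\qquad \|M_tM_u^{-1}\|\le e^{t-u+o(t)}\quad(0\le u\le t). \tag{2.2}
$$

We define

$$
\omega=\Big(2\int_0^\infty e^{-2\rho(t)}dt\Big)^{-1}, \tag{2.3}
$$

so that $\eta/\sqrt\omega$ is the instantaneous diffusive length. By isotropy, $\mathbf n$ is uniformly distributed and independent of $\omega$. The value of $\omega$ at time $-t$ is $-\frac12\frac{d}{dt}\ln\int_t^\infty e^{-2\rho}$, whose time average is 1. Hence $\langle\omega\rangle=1$.

Let $N_0(dy)$ be the time that $R(t)$, $t\ge0$, spends in $dy$. The second condition says that the stretching forgets its past.

**(B)** Each moment of $N_0[a,a+1]$ is bounded in $a$. As $a\to\infty$, $N_0(a+\cdot)$ converges in law to a stationary random measure $N$, also when conditioned on any fixed event of positive probability. For functions $|f_i|\le1$ supported in unit intervals spread over a distance $D$, the joint cumulant of $\int f_1dN,\dots,\int f_ndN$ is $O(e^{-c_nD})$. Finally,

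$$
v\equiv\lim_{a\to\infty}a^{-1}\operatorname{Var}N[0,a]>0 .
$$

Since $R(t)/t\to1$, the mean density of $N$ is 1.

**(C)** $\langle(1+\omega)|\ln\omega|^p\rangle<\infty$ for every $p>0$.

These conditions hold for the following two classes.

- **White strain.** This is Kraichnan's isotropic Gaussian strain, for which $R(t)$ is a Brownian motion with drift 1 and variance $2t/d$ [5].
- **Renewing strain.** Time is divided, with a random phase, into periods of length $\tau$. The histories of $\sigma$ in different periods are independent, identically distributed, uniformly bounded, traceless and isotropic. The map $M$ of one period is not almost surely a rotation. The law is otherwise arbitrary.

We verify the conditions for both together, taking any $\tau$ in the white case.

*Condition (A).* By isotropy, the pieces of the path $R$ in successive periods are independent and identically distributed. As in [12], the law of large numbers gives

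$$
\lambda_1\tau=\langle\ln|M\mathbf e_1|\rangle,\qquad(\lambda_1+\lambda_2)\tau=\langle\ln|M\mathbf e_1\wedge M\mathbf e_2|\rangle .
$$

Hadamard's inequality is strict with positive probability, so $\lambda_2<\lambda_1$.

*Condition (B).* Put

$$
\gamma(p)=\tau^{-1}\ln\langle|M\mathbf e|^p\rangle,\qquad s_c=-\min\gamma>0. \tag{2.4}
$$

The function $\gamma$ is strictly convex, with $\gamma(0)=0$ and $\gamma'(0)=1$. Also $\gamma(-d)=0$, because $\det M=1$. The martingales $e^{pR-\gamma(p)t}$, taken at renewal times, give

$$
\Pr\Big\{\inf_{u\ge t}R(u)\le K\Big\}\le C_Ke^{-s_ct},\qquad \Pr\{\inf R\le-K\}\le Ce^{-dK}. \tag{2.5}
$$

The moment bounds follow.

Let $t_a$ be the first renewal time with $R>a$, and let $O_a=R(t_a)-a$ be the overshoot. If $B$ bounds the change of $R$ within a period, then $O_a\le B$. For white strain $t_a$ is the hitting time and $O_a=B=0$.

The ladder heights of the renewing walk are bounded. They have an absolutely continuous component, because $\ln|M\mathbf e|$ is nonconstant and analytic in $\mathbf e$ when $M$ is not a rotation. Some convolution power therefore dominates a multiple of Lebesgue measure on an interval of length $3B$. This is Doeblin's condition for the Markov process $O_a$, which thus converges exponentially fast in total variation. Its stationary version defines a path coming from $-\infty$, whose occupation measure is $N$. The convergence persists under conditioning on any finite part of the history, and by approximation on any event.

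Above $a+B$, the measure $N$ depends only on $O_a$ and later pieces. Below $0$ it is fixed before $t_{a/2}$, except with probability $O(e^{-da/2})$. So $N$ is exponentially strongly mixing. Together with the moment bounds, this gives the decay of cumulants [13]. The difference $N[0,a]-(t_a-t_0)$ is bounded in $L^2$, so Wald's second identity gives $v=\gamma''(0)>0$.

*Condition (C).* We have $\rho(t)=\ln|M_t^T\mathbf n_t|$, where the unit vector $\mathbf n_t\propto M_t^{-T}\mathbf n$ depends only on the strain before time $-t$. At renewal times $\rho(t)$ therefore has the law of $R(t)$. For renewing strain this gives $\langle\omega^{-\epsilon}\rangle<\infty$ for small $\epsilon$, and $\omega$ is bounded above. For white strain $\rho$ is a Brownian motion with the same drift and variance as $R$. Dufresne's identity [14] then says that $d\cdot\omega$ is chi-squared with $d$ degrees of freedom (compare [9]). Thus

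$$
\gamma(p)=p+\frac{p^2}{d},\qquad v=\frac2d,\qquad \frac{\langle\omega^{1+p}\rangle}{\langle\omega^p\rangle}=1+\frac{2p}{d}\qquad\text{(white strain)}. \tag{2.6}
$$

## §3. The pdf's at large Péclet number

Given $\sigma$, the increment is a homogeneous Gaussian field. Put $\mathbf K_t=M_t^T\mathbf k/L$. Solving (2.1) by plane waves, we find its variance $V$ and mean square gradient $\Gamma$:

$$
\binom V\Gamma=\int_0^\infty\!dt\int d\mathbf k\,\mu(\mathbf k)\binom1{|\mathbf K_t|^2}(1-\cos\mathbf K_t\cdot\mathbf r)\exp\Big(-2\kappa\int_0^t|M_u^{-T}\mathbf K_t|^2du\Big). \tag{3.1}
$$

In such a field $\nabla\Delta$ is independent of $\Delta$ at the same point, and $\nabla^2\Delta$ has conditional mean $-\Gamma\Delta/V$. Let $\varphi_V$ be the centered Gaussian density of variance $V$, with $\varphi=\varphi_1$. Then

$$
P(\theta)=\langle\varphi_{V/S_2}(\theta)\rangle,\qquad W(\theta)=\frac{\langle Y\varphi_{V/S_2}(\theta)\rangle}{\langle Y\rangle},\qquad hP=-W', \tag{3.2}
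$$

where $Y=2\kappa\Gamma$ and $S_2=\langle V\rangle$.

Let $\mu_1$ be the one-dimensional marginal of $\mu$, and define

$$
F(y,z)=\int\mu_1(k)\,(1-\cos ke^y)\exp(-k^2e^{2(y-z)})\,dk,\qquad U(z)=\int F(y,z)\,N(dy),
$$

with $N$ independent of $(\mathbf n,\omega)$. Put also $\Phi(y)=\int\mu_1(k)\exp(-k^2e^{2y})\,dk$, so that $1-\Phi(y)\le Ce^{2y}$. We have $\partial_zF\ge0$ and

$$
\begin{gathered}
0\le F\le C\min(1,e^{2y},e^{z-y}),\qquad |\partial_z^jF|\le C_je^{-|y-z|}\quad(j\ge1),\\
|\partial_z^j[F-\Phi(y-z)]|\le C\min(1,e^{-y})\quad(j=0,1).
\end{gathered} \tag{3.3}
$$

The first line holds because $\mu_1$ is bounded and has a second moment. The second follows by integrating the cosine term by parts.

**Lemma 1.** Assume (A) and (B), and let $L\to\infty$ with $r$ and $\kappa$ fixed. For $\theta\ne0$, the functions $P$, $W$ and $W'$ converge to the expressions (3.2) with

$$
V=U(\ell+X),\qquad Y=\omega\,U'(\ell+X),\qquad X=\ln|\mathbf n\cdot\mathbf e|+\tfrac12\ln\omega. \tag{3.4}
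$$

*Proof.* Put $\mathbf w_t=M_t\mathbf r/|M_t\mathbf r|$, $y_t=R(t)-\ln(L/r)$ and $z=\ell+X$. Splitting $\mathbb R^d$ into $\mathbb R\mathbf r$ and $\mathbf n^\perp$ gives

$$
\mathbf K_t=e^{y_t}\Big[\frac{\mathbf k\cdot\mathbf w_t}{\mathbf n\cdot\mathbf r}\,\mathbf n+O(e^{-ct})|\mathbf k|\Big].
$$

In the exponent of (3.1) we use this for $u\le\delta t$, with $\delta$ small, and (2.2) for $u\ge\delta t$. As $t\to\infty$, uniformly in $L$,

$$
2\kappa\int_0^t|M_u^{-T}\mathbf K_t|^2du=e^{2(y_t-z)}\big[(\mathbf k\cdot\mathbf w_t)^2+o(1)|\mathbf k|^2\big].
$$

The times at which $|y_t|\le K$ tend to infinity with $L$. At those times the integrands of $V$ and $Y$ approach $F(y_t,z)$ and $\omega\,\partial_zF(y_t,z)$ uniformly.

For large $L$, both integrands are at most $C(\sigma)e^{-|y_t|}$. When $y_t<0$ this follows from $|\mathbf K_t|\le C(\sigma)e^{y_t}|\mathbf k|$. When $y_t>0$ we keep only $u\le1$ in the exponent and use $r|\mathbf K_t|\ge e^{y_t}|\mathbf k\cdot\mathbf w_t|$. By (B), the times with $|y_t|>K$ are negligible in probability for large $K$. Hence $(V,Y)$ converges in law to (3.4).

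It remains to prove uniform integrability. Let $Y_0$ be $Y$ with the cosine deleted, so that $Y\le2Y_0$ and $V\le r^2Y_0/4\kappa$. In $\langle Y_0\rangle$, stationarity lets us move the injection time to $0$. The integrand becomes minus the time derivative of the damping factor, so $\langle Y_0\rangle\le1$. The limit of $Y_0$ is $-\omega\int\Phi'(y-z)N(dy)$, which has mean exactly 1. Thus $Y_0$ is uniformly integrable, and so are $V$ and $Y$. For $\theta\neq0$, both $\varphi_V(\theta)$ and its $\theta$-derivative are bounded and continuous in $V$, which completes the proof. ∎

In §4 and §5 this limit has been taken. By symmetry we consider $\theta\ge\theta_0$, where $\theta_0>0$ is arbitrary but fixed.

## §4. Examination of the common point

The flow enters the position of the crossing through one number,

$$
m=\frac12+\frac{\operatorname{Cov}(\omega,\ln\omega)}{2v}\ \ge\ \frac12 . \tag{4.1}
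$$

Put $p(\theta)=\theta^4+(4m-6)\theta^2+3-4m$. Its largest zero $\theta_c$ is given by

$$
\theta_c^2=3-2m+\sqrt{4m^2-8m+6}. \tag{4.2}
$$

**Theorem 1.** Assume (A)–(C). As $\ell\to\infty$,

$$
W_r=\varphi+\frac{v}{8\ell}\,p\varphi+O(\ell^{-2}),\qquad
\frac{\partial W_r}{\partial\ell}=-\frac{v}{8\ell^2}\,p\varphi+O(\ell^{-3}). \tag{4.3}
$$

Both expansions are uniform in $\theta\ge\theta_0$ and may be differentiated once in $\theta$. For large $\ell$ and **every** $r'>r$, the curves $W_r$ and $W_{r'}$ cross exactly once in a fixed neighborhood of $\theta_c$, at the point

$$
(\theta_c,\ \varphi(\theta_c))+O(1/\ell).
$$

The limiting point does not depend on the source, and $1<\theta_c^2\le2+\sqrt3$. For white strain $m=1$ and $\theta_c^2=1+\sqrt2$, for every $d$.

*Proof.* Let $k_n(z)$ be the $n$th cumulant of $U(z)$. Its derivative is $n$ times the joint cumulant of $U',U,\dots,U$. Shift $N$ by $z$ and cut the integrals into unit intervals. By (3.3) and (B), replacing $F$ by $\Phi$ and $\partial_zF$ by $-\Phi'$ changes this cumulant by $O(e^{-cz})$. After the replacement it does not depend on $z$. Hence

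$$
k_n'=a_n+O(e^{-cz}),\qquad k_n=a_nz+b_n+O(e^{-cz}). \tag{4.4}
$$

By (3.3), $U(z)-N[0,z]$ is bounded in $L^2$ for $z\ge0$. So $a_1=1$ and $a_2=v$.

For all $z$, every $L^p$ norm of $U(z)$ is $O(1+|z|)$, and those of its derivatives are bounded. By (C), the event $|X|>\ell/2$ therefore contributes less than any power of $1/\ell$ to the averages below. We omit errors of that size. Then $\langle Y\rangle=1$ and $S_2=\ell+\langle X\rangle+b_1$.

Consider $\nu_j=\langle Y(V-S_2)^j\rangle$. With $z$ and $S_2$ held fixed, the average over $N$ is

$$
\langle U'(U-S_2)^j\rangle=\frac{1}{j+1}\,\partial_z\langle(U-S_2)^{j+1}\rangle .
$$

Expand this in cumulants and put $z=\ell+X$. The quantity $k_1-S_2=X-\langle X\rangle$ contains no $\ell$. Each factor of $\ell$ thus comes from an undifferentiated cumulant of order at least 2. It follows that $\nu_j$ is a polynomial in $\ell$ of degree at most $j/2$. In particular,

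$$
\nu_1=\operatorname{Cov}(\omega,X)+\frac v2=mv,\qquad \nu_2=v\ell+O(1). \tag{4.5}
$$

We now expand $\varphi_u(\theta)$ about $u=1$ in (3.2). Its $j$th derivative there is $2^{-j}\mathrm{He}_{2j}\varphi$, where $\mathrm{He}_n$ is the Hermite polynomial. All derivatives in $u$ and $\theta$ are bounded for $u>0$, $\theta\ge\theta_0$. Since $Y\ge0$, the Taylor remainder of order 12 contributes $O(\nu_{12}/S_2^{12})=O(\ell^{-6})$. Therefore

$$
W_r=\varphi+\sum_{j=1}^5\frac{w_j(\theta)}{\ell^j}+E,\qquad E=O(\ell^{-6}),
$$

with bounded functions $w_j$. Only $\nu_1$ and $\nu_2$ contribute to the first of them:

$$
w_1=\Big(\frac{mv}2\,\mathrm{He}_2+\frac v8\,\mathrm{He}_4\Big)\varphi=\frac v8\,p\varphi .
$$

Differentiating (3.2) twice in $\ell$ and using the moment bounds gives $\partial_\ell^2E=O(1)$. A difference quotient with step $\ell^{-3}$ then gives $\partial_\ell E=O(\ell^{-3})$. The same argument applies to $\partial_\theta W_r$. This proves (4.3).

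Integrating the second expansion from $\ell$ to $\ell'=\ln(r'/\eta)$, we obtain

$$
W_r-W_{r'}=\Big(\frac1\ell-\frac1{\ell'}\Big)\Big[\frac v8\,p\varphi+O(1/\ell)\Big],
$$

with the error bounded in $C^1$. Since $\theta_c$ is a simple zero, the crossing statement follows.

Finally, $p=\theta^4-4\theta^2+1+(4m-2)(\theta^2-1)$ is negative at $\theta^2=1$ and nonnegative at $\theta^2=2+\sqrt3$. This gives the bounds on $\theta_c$. For white strain, (2.6) gives $\operatorname{Cov}(\omega,\ln\omega)=2/d=v$, so $m=1$. ∎

The spread of the curves is thus of order $\ell^{-1}$ in general, but only $O(\ell^{-2})$ at $\theta_c$. If $m<3/4$, there is a second common point at the smaller positive zero of $p$.

## §5. Derivation of $q(\theta)$, $g(\theta)$ and $h(\theta)$

In this section the strain is white or renewing, and $\chi\ge0$. The cosine term in $F$ is then a Gaussian average of $\chi$, so $F\le1$.

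For $0\le s<s_c$, let $\Lambda(s)$ be the smaller root of $\gamma(-\Lambda)=-s$. Its derivative increases from 1 to $\infty$. Each $\theta>0$ therefore determines one value of $s$ by

$$
\theta=\sqrt{2s\ell}\;\Lambda'(s). \tag{5.1}
$$

**Theorem 2.** As $\ell\to\infty$,

$$
q(\theta)=\frac{\theta}{\Lambda'(s)}\,(1+o(1)),\qquad
g(\theta)=\frac{\Lambda}{s}\,\frac{\langle\omega^{1+\Lambda/2}\rangle}{\langle\omega^{\Lambda/2}\rangle}+o(1). \tag{5.2}
$$

The first formula is uniform over all $\theta\ge\theta_0$. The second is uniform for $\theta_0\le\theta\le K\sqrt\ell$, with any fixed $K$.

For white strain, put

$$
b^2=\frac d4\ln\Big(1+\frac{r^2}{2d\eta^2}\Big),\qquad \psi=\sqrt{1+\theta^2/b^2}. \tag{5.3}
$$

In the same ranges, with $h=qg$, these formulas become

$$
q\simeq\frac\theta\psi,\qquad g\simeq\frac{3\psi-1}{\psi+1},\qquad h\simeq\theta\Big[1-\frac{(\psi-1)^2}{\psi(\psi+1)}\Big]. \tag{5.4}
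$$

Moreover, for white strain $q(\theta)\to b$ as $\theta\to\infty$ at **every** fixed $r$, including the dissipative range.

The proof uses two bounds on exponential moments.

- **(i)** By (2.5), the time spent in a bounded interval has exponential moments of every order $s<s_c$. So does the time spent below $a+K$ after $t_a$.
- **(ii)** Suppose $f\ge0$ and $\sum_j\sup_{[j,j+1]}f\le\epsilon$. The conditional mean of $\int_t^\infty f(R)$, given the path up to $t$, is then at most $C\epsilon$. By Khas'minskii's iteration, the $n$th moment of $\int f\,dN$ is at most $n!(C\epsilon)^n$.

**Lemma 2.** There is a continuous function $Z(s)>0$ such that, as $z\to\infty$ and locally uniformly in $0\le s<s_c$,

$$
e^{-\Lambda z}\langle e^{sU(z)}\rangle\to Z(s),\qquad e^{-\Lambda z}\langle U'(z)e^{sU(z)}\rangle\to\frac\Lambda s\,Z(s). \tag{5.5}
$$

*Proof.* Change the law of the path between $t_0$ and $t_z$ by the factor

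$$
\exp\{s(t_z-t_0)-\Lambda[R(t_z)-R(t_0)]\}.
$$

The modified pieces are independent and have positive drift $1/\Lambda'$, so the new law is a probability. Under it, the left sides of (5.5) are the means of $e^\Xi$ and $U'e^\Xi$, where

$$
\Xi=s\int\big[F(R(t),z)-1_{[t_0,t_z]}(t)\big]dt+\Lambda(O_z-O_0).
$$

Inside $[t_0,t_z]$ the integrand is nonpositive. The parts before $t_0$ and after $t_z$ follow the original dynamics. By (i), (ii), (3.3) and Hölder's inequality, each has bounded exponential moments of every order below $s_c$. For the later part this holds conditionally on the earlier path. All moments of $U'$ are bounded as well. Hence $e^\Xi$ and $U'e^\Xi$ are uniformly integrable, and it suffices to prove convergence in law as $z\to\infty$, $s\to s_\infty<s_c$.

Discard the times at which both $|R|>K$ and $|R-z|>K$. By (3.3), and because long retreats are exponentially rare, this changes $\Xi$ and $U'$ by $O(e^{-cK})$ in mean. Two parts remain.

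- Near level $0$, $F\to1-\chi(e^y)$. With probability tending to one, this part is fixed before $t_{z/2}$.
- Near level $z$, $F$ and $\partial_zF$ approach $\Phi(y-z)$ and $-\Phi'(y-z)$. For $K>B$, this part depends only on $O_{z-2K}$ and later pieces.

For white strain the asymptotic independence of the two parts is the strong Markov property. For renewing strain, the modified law of one period has a density with respect to the original law that is continuous in $s$ and bounded above and below. Doeblin's condition therefore holds uniformly in $s$. So $O_{z-2K}$ becomes independent of the first part, and its law tends to the stationary law for $s_\infty$. In both cases the two parts converge jointly. Letting $K\to\infty$ proves convergence in law.

Both limits in (5.5) thus exist, locally uniformly, and are continuous in $s$. The identity $\partial_z\langle e^{sU}\rangle=s\langle U'e^{sU}\rangle$ forces their ratio to be $\Lambda/s$. ∎

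*Proof of Theorem 2.* For all real $z$, the averages $\langle e^{sU}\rangle$ and $\langle U'e^{sU}\rangle$ are at most $Ce^{\Lambda\max(z,0)}$. This follows from Lemma 2, since $U$ is increasing and $U'$ has bounded moments. Dominated convergence in $X$ gives

$$
e^{-\Lambda\ell}\langle e^{sV}\rangle\to Z\langle e^{\Lambda X}\rangle,\qquad
e^{-\Lambda\ell}\langle Ye^{sV}\rangle\to\frac\Lambda sZ\langle\omega e^{\Lambda X}\rangle. \tag{5.6}
$$

To prove uniformity it is enough to treat sequences along which $\theta/\sqrt\ell$ has a limit, finite or infinite.

*Finite limit.* Put $\Delta=\theta\sqrt{S_2}$. Choose $s$ so that $\Delta=\sqrt{2s}\,V_*$, where $V_*=\ell\Lambda'(s)$. Since $S_2/\ell\to1$, this $s$ has the same limit as the one in (5.1).

Weight the probability by either $e^{sV}$ or $Ye^{sV}$, and normalize. By (5.6), $\zeta=(V-V_*)/\sqrt\ell$ satisfies $\langle e^{t\zeta}\rangle\to e^{\Lambda''t^2/2}$ for $t\ge0$ under both weights. Convergence of generating functions on an interval implies convergence in law [15]. So $\zeta$ has the same Gaussian limit in both cases.

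For $j=0,1$ we have the identity

$$
\frac{\varphi_V(\Delta)}{V^j}=\frac{e^{-2sV_*}}{\sqrt{2\pi}\,V_*^{j+1/2}}\;e^{sV}\left\{\Big(\frac{V_*}V\Big)^{j+1/2}e^{-s(V-V_*)^2/V}\right\}.
$$

The factor in braces is bounded, because $\theta\ge\theta_0$ keeps $sV_*$ away from zero. It converges in law to $\exp(-s\zeta^2/\Lambda')$. Its mean therefore has one positive limit for both weights and both values of $j$. This limit cancels in the ratios

$$
g=\frac{\langle Y\varphi_V(\Delta)\rangle}{\langle Y\rangle\langle\varphi_V(\Delta)\rangle}\sim\frac{\langle Ye^{sV}\rangle}{\langle e^{sV}\rangle},\qquad
q=\sqrt{S_2}\,\Delta\,\frac{\langle YV^{-1}\varphi_V(\Delta)\rangle}{\langle Y\varphi_V(\Delta)\rangle}\sim\frac{\theta S_2}{V_*}.
$$

Equation (5.6) and the independence of $\mathbf n$ and $\omega$ now give (5.2).

*Infinite limit.* Here $\ell\to\infty$ and $\Delta/\ell\to\infty$. For white strain we also allow $\Delta\to\infty$ at fixed $\ell$. Put $\mathcal W(\Delta)=\langle Y\varphi_V(\Delta)\rangle$ and $\alpha=\sqrt{2s_c}$. We claim that

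$$
\ln\mathcal W(\Delta)=-\alpha\Delta\,(1+o(1)). \tag{5.7}
$$

For the upper bound we use

$$
\varphi_V(\Delta)\le C_\epsilon\Delta^{-1}\exp\big(sV-\sqrt{2s(1-\epsilon)}\,\Delta\big)
$$

and $\langle Ye^{sV}\rangle\le Ce^{\Lambda|\ell|}$. We then let $s\uparrow s_c$ and $\epsilon\downarrow0$.

For the lower bound fix $z_1<z_2$. The density of $|\mathbf n\cdot\mathbf e|$ is bounded below near zero. So for large $\ell$, the $\omega$-weighted density of $\ell+X$ is at least $ce^{-|\ell|}$ on $[z_1,z_2]$. For white strain this also holds at each fixed $\ell$, since $\omega$ is unbounded. With $\Psi(V)=\int_0^V\varphi_u(\Delta)\,du$, equation (3.4) yields

$$
\mathcal W(\Delta)\ge ce^{-|\ell|}\big[\langle\Psi(U(z_2))\rangle-\langle\Psi(U(z_1))\rangle\big]. \tag{5.8}
$$

We have $\Psi(V)\le e^{(4s_c+1)V-2\alpha\Delta}$. By (ii), the second term is $O(e^{-2\alpha\Delta})$ once $z_1$ is sufficiently negative.

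For large $z_2$, $F$ is as close to 1 as we wish on the middle third of $[0,z_2]$. The change of law with $s=s_c$ removes the drift. A driftless walk started near the center stays in that interval for a time $t$ with probability at least $ce^{-Ct/z_2^2}$. Undoing the change of law gives

$$
\Pr\{U(z_2)\ge u\}\ge ce^{-(s_c+\epsilon)u},
$$

with $\epsilon$ arbitrarily small for large $z_2$. At $u=\Delta/\alpha$ we have $s_cu=\alpha\Delta/2$ and $\ln\Psi(u)\ge-\alpha\Delta/2-O(\ln\Delta)$. Inserting these in (5.8) proves (5.7).

By Hölder's inequality, $\ln\mathcal W$ is convex in $\Delta^2$. The convex functions $t\mapsto\Delta^{-1}\ln\mathcal W(\Delta\sqrt t)$ converge to $-\alpha\sqrt t$, so their derivatives converge too. At $t=1$ this gives $q\sim\alpha\sqrt{S_2}$. This agrees with (5.2), because $\theta/\Lambda'=\sqrt{2s\ell}$ and $s\to s_c$.

*White strain.* Here $s=\Lambda(1-\Lambda/d)$, $\alpha^2=d/2$ and $\Lambda'=(1-2\Lambda/d)^{-1}$. Equation (5.1) gives $\Lambda'^2=1+2\theta^2/(d\ell)$. By (2.6), the limit of $g$ is

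$$
\frac{d+\Lambda}{d-\Lambda}=\frac{3\Lambda'-1}{\Lambda'+1}.
$$

Also, $\sqrt d\,e^X$ is the modulus of a standard normal variable. Therefore

$$
S_2=\int_0^\infty\big\langle1-\cos(ue^{\ell+X})\big\rangle e^{-u^2}\frac{du}u=\frac12\ln\Big(1+\frac{r^2}{2d\eta^2}\Big),
$$

which reproduces the solution of Kraichnan's equation for $S_2$ [5]. Thus $\alpha^2S_2=b^2$, and the remaining statements follow. ∎

For $d=2$, the rate $\alpha=\sqrt{d/2}$ agrees with the one found for the pdf in [7]. For $d\ge3$ that work gives $\sqrt{d(d+1)/6}$, from a saddle point involving all the stretching rates. Here $L\to\infty$ is taken first, and only the largest rate enters.

## §6. Examination of the decaying case

The saturation of $q$ relies on the source. Consider instead an unforced scalar in any smooth homogeneous flow, such as Navier–Stokes turbulence at any Reynolds and Prandtl numbers.

**Theorem 3.** If the initial field $T_0$ is centered, homogeneous, Gaussian and independent of the flow, then for all $r$, $t$ and $\theta>0$,

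$$
q(\theta)\ge\frac{S_2}{4\langle T_0^2\rangle}\,\theta-\frac2\theta . \tag{6.1}
$$

*Proof.* Given the flow, $T$ is an average of $T_0$ against a probability kernel. So $\Delta$ is Gaussian, with variance $V\le V_m=4\langle T_0^2\rangle$. Gaussian regression of $\nabla\Delta$ on $\Delta$ shows that $|\nabla\Delta|^2$ has conditional mean $A_0+A_1\Delta^2$, where $A_0,A_1\ge0$ depend on the flow. Hence

$$
\Delta^{-2}e^{\Delta^2/2V_m}\,W\ \propto\ \Big\langle(A_0\Delta^{-2}+A_1)\,V^{-1/2}\,e^{-\Delta^2(1/V-1/V_m)/2}\Big\rangle .
$$

The right side is nonincreasing for $\Delta>0$. Taking the logarithmic derivative and using (1.2) gives (6.1). ∎

## §7. Discussion

The results bear on the findings of [4] as follows.

1. **The common point.** It follows from the equation of motion. For white strain, $W_r$ rises with $r$ below $\theta_c$ and falls above it, as observed. The calculated point $(1.554,\,0.119)$ is close to the reported $(1.5,\,0.13)$. The finer readings in [4], from $\theta=1.31$ to $1.5$, all lie in the interval of Theorem 1.

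2. **The tanh fit.** For white strain, matching the slope and the plateau of (5.4) gives $A=1$ and $\beta=1/b$. The curve $b\tanh(\theta/b)$ exceeds $\theta/\psi$ by at most about 9%. It is therefore a good fit, but it is not the limiting law. For a decaying Gaussian initial field, Theorem 3 confines both the tanh form and the power-law tail contemplated in [4] to a finite range of $\theta$.

3. **The linear ansatz.** In (5.4), $h=\theta\,[1-\theta^4/8b^4+\cdots]$. The cubic term vanishes, and $h$ falls below $\theta$ at large amplitudes. The limiting conditional dissipation starts quadratically and levels off at three times its mean.

The simulation in [4] had unit Prandtl number and no source. The numerical agreement in item 1 is therefore suggestive only, and Theorems 1 and 2 make no claim about the inertial range. Theorem 1 would cover (2.1) with the strain along a Navier–Stokes trajectory, provided that strain satisfies (A)–(C). We have verified these conditions only for white and renewing strain.
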